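\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,paralist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Semi-algebraic sets of Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Scott's theorem characterizes the Ehrhart polynomials of lattice polygons by a few linear inequalities. We prove that it has no analogue in any dimension $d\ge3$: the $h^*$-vectors of lattice $d$-polytopes cannot be described by finitely many polynomial inequalities, congruences and exceptions. Indeed, when all other entries are fixed, the possible values of the second entry may be separated by arbitrarily many, arbitrarily long gaps. This also excludes a description by bounds of Macaulay type.

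A semi-algebraic description remains impossible for polytopes with the integer decomposition property and for polytopes with a unimodular triangulation. We also determine all supports for which the $h^*$-polynomials, in arbitrary dimension, form a semi-algebraic set of lattice points.
\end{abstract}

\maketitle

\section{Introduction}

The Ehrhart polynomial of a $d$-dimensional lattice polytope $P\subset\R^d$ is encoded by the non-negative integers $h_1,\dots,h_d$ in
\[
\sum_{t\ge0}|tP\cap\Z^d|\,z^t=\frac{h^*_P(z)}{(1-z)^{d+1}},
\qquad h^*_P(z)=1+h_1z+\dots+h_dz^d .
\]
Let $\HH^d\subset\Z^d$ be the set of all \emph{$h^*$-vectors} $(h_1,\dots,h_d)$ that arise in this way. Segments give $\HH^1=\Z_{\ge0}$. Polygons were settled in 1976 by Scott \cite{Scott}, whose theorem reads
\begin{equation}\label{eq:scott}
\HH^2=\big\{(h_1,h_2)\in\Z_{\ge0}^2:\ h_2=0\ \text{ or }\ h_2\le h_1\le 3h_2+3\ \text{ or }\ (h_1,h_2)=(7,1)\big\}.
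\end{equation}

To find the corresponding description for $d\ge3$ is one of the basic open problems of Ehrhart theory; see for instance Balletti \cite[Question~8.2]{Balletti}. Many necessary inequalities have been found, notably by Stanley \cite{Stanley}, Hibi \cite{Hibi} and Stapledon \cite{Stapledon}, and further ones are conjectured for $d=3$ in \cite{Balletti}. One may hope that a long enough list of inequalities, perhaps with congruences and exceptions, will also be sufficient. We show that no such list exists.

The right language for this was introduced by Sj\"oberg and Ziegler in their study of $f$-vectors.

\begin{definition}[Sj\"oberg \& Ziegler \cite{SZ}]
A \emph{semi-algebraic set of lattice points} is a set $S\cap\Lambda$, where $\Lambda\subset\R^n$ is a translate of a lattice and $S\subseteq\R^n$ is a Boolean combination of finitely many sets given by real polynomial inequalities.
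\end{definition}

Failing to be of this form is not yet an obstacle to a good characterization. As shown in \cite{SZ}, the $f$-vectors of simplicial $6$-polytopes fail, although the $g$-theorem describes them completely. However, in the $g$-theorem, as in the theorems of Macaulay and of Kruskal and Katona, each entry of the relevant vector ranges over an interval once the others are fixed. We therefore aim at a stronger property, which excludes answers of this kind as well.

\begin{definition}[Oscillation]\label{def:osc}
A set $A\subseteq\Z^n$ \emph{oscillates in direction} $u\in\Z^n\setminus\{0\}$ if for every $N\ge1$ there is a point $a\in\Z^n$ with the following property: the set $\{t\in\Z:a+tu\in A\}$ contains numbers $t_0<t_1<\dots<t_N$, and for each $i=1,\dots,N$ it misses $N$ consecutive integers between $t_{i-1}$ and $t_i$.
\end{definition}

An oscillating set is not a finite union of semi-algebraic sets of lattice points, even if the lattices are allowed to differ (Lemma~\ref{lem:line}). For a class $\PP$ of lattice $d$-polytopes, write $\HH(\PP)$ for its set of $h^*$-vectors. For a finite set $I$ of positive integers, let $\HH_I\subseteq\Z^I$ consist of the vectors $(h_i)_{i\in I}$ such that $1+\sum_{i\in I}h_iz^i$ is the $h^*$-polynomial of a lattice polytope of some dimension. We prove three theorems.

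\begin{theorem}\label{thm:main}
The set $\HH^d$ is a semi-algebraic set of lattice points if and only if $d\le2$. For every $d\ge3$ it oscillates in the direction of the $h_2$-axis.
\end{theorem}

\begin{theorem}\label{thm:classes}
Let $d\ge3$, and let $\PP$ be any class of lattice $d$-polytopes that includes all simplices with an interior lattice point and a unimodular triangulation. Then $\HH(\PP)$ oscillates in direction $(0,1,\dots,1,0)$.
\end{theorem}

\begin{theorem}\label{thm:support}
The set $\HH_I$ is a semi-algebraic set of lattice points if and only if $|I|\le1$ or $I=\{1,2\}$. In all other cases it oscillates in a coordinate direction.
\end{theorem}

Theorem~\ref{thm:classes} applies to simplices, to polytopes with interior lattice points, to spanning and to very ample polytopes, and to polytopes with the integer decomposition property. The coefficients of the Ehrhart polynomial arise from the $h^*$-vector by an affine isomorphism, so in fixed dimension $d\ge3$ they do not form a semi-algebraic set of lattice points either.

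Section~\ref{sec:positive} collects the positive cases, and Section~\ref{sec:techniques} provides the tools, among them a ``sector lemma.'' We prove Theorem~\ref{thm:classes} in Section~\ref{sec:clean}, and Theorems~\ref{thm:main} and~\ref{thm:support} in Section~\ref{sec:empty}.

\medskip\noindent
The strategy is that of \cite{SZ}: pass to a planar section on which linear equations force the polytopes to be special, and there exhibit more alternation between members and non-members than a semi-algebraic set allows. In \cite{SZ} the section is known exactly. Ours are not, so the non-members need another source. We obtain them from a compactness argument for subgroups of a torus. Such arguments go back to Lawrence \cite{Lawrence}, and Borisov \cite{Borisov} applied them to toric singularities. Limits of normalized $h^*$-vectors and local $h^*$-vectors along special families of simplices appear in Bajo et al.\ \cite{Bajo}.

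The closest earlier result is due to Hofscheier, Nill and \"Oberg \cite{HNO}, who found infinitely many empty cones in the set of Ehrhart polynomials of lattice \emph{triangles}. That phenomenon disappears in \eqref{eq:scott}, because other polygons fill the cones. For $d=4$, one of our sections consists of the $h^*$-vectors of empty simplices. These were classified by Iglesias-Vali\~no and Santos \cite{IVS}, and their list could replace our compactness argument in that one case. The simplices behind our other section were studied by Reznick \cite{Reznick} and Duong \cite{Duong}. Tsuchiya \cite{Tsuchiya} recently proved Scott-type inequalities for trinomials $1+az^k+bz^\ell$; by Theorem~\ref{thm:support}, no finite set of polynomial inequalities characterizes these unless $(k,\ell)=(1,2)$. To our knowledge, it had not been decided in any dimension $d\ge3$ whether $\HH^d$ is a semi-algebraic set of lattice points.

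Our theorems do not list the elements of $\HH^d$, and they do not exclude descriptions that use divisibility or auxiliary integer variables. Also, the gaps that we find lie in special planes. Thus we ask:

\begin{problem}
Is $\{h\in\HH^3:h_1>h_3\}$ a finite union of semi-algebraic sets of lattice points?
\end{problem}

\begin{problem}
Do the $h^*$-vectors of smooth lattice $3$-polytopes form an oscillating set?
\end{problem}

The standard facts from Ehrhart theory used below can be found in Beck \& Robins \cite{BR}.

\section{Semi-algebraic sets of $h^*$-vectors}\label{sec:positive}

Passing to a lattice pyramid does not change the $h^*$-polynomial. With $\Vol$ denoting normalized volume, every lattice $d$-polytope satisfies
\begin{equation}\label{eq:basic}
h_1=|P\cap\Z^d|-d-1,\qquad h_d=|\operatorname{int}P\cap\Z^d|,\qquad 1+h_1+\dots+h_d=\Vol(P).
\end{equation}

For simplices there is a well-known description by groups; see Batyrev \& Hofscheier \cite{BH}. Let
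\[
\T^m_0:=\{x\in(\R/\Z)^m:x_1+\dots+x_m=0\}.
\]
The \emph{age} of $x\in\T^m_0$ is the integer $\age(x):=\{x_1\}+\dots+\{x_m\}$, where $\{\cdot\}$ takes the representative in $[0,1)$. Clearly
\begin{equation}\label{eq:neg}
\age(x)+\age(-x)=|\{i:x_i\ne0\}|.
\end{equation}
A lattice $d$-simplex $\Delta$ with vertices $v_1,\dots,v_{d+1}$ defines the finite group $G$ of all $x\in\T^{d+1}_0$ with $\sum_i x_i(v_i,1)\in\Z^{d+1}$, and
\begin{equation}\label{eq:group}
h^*_\Delta(z)=\sum_{x\in G}z^{\age(x)}.
\end{equation}
Every finite subgroup $G\subset\T^{d+1}_0$ occurs: take the convex hull of the unit vectors in $\R^{d+1}$, with the preimage of $G$ as the lattice.

For example, let $1\le k<\ell$ and $q,L\ge1$, and let $G$ be generated by the element $g$ that consists of $k$ pairs $(\frac1{qL},-\frac1{qL})$ and $\ell-k$ pairs $(\frac1q,-\frac1q)$. For $0<t<qL$, the element $tg$ has age $k$ if $q$ divides $t$, and age $\ell$ otherwise. So there is a simplex with $h^*$-polynomial
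\begin{equation}\label{eq:trinomial}
1+(L-1)z^k+(q-1)L\,z^\ell .
\end{equation}

The next theorem contains nothing new. It supplies the positive halves of our results.

\begin{theorem}\label{thm:positive}
Each of the following is a semi-algebraic set of lattice points:
\begin{enumerate}[\rm(i)]
\item the sets $\HH^1$ and $\HH^2$,
\item the sets $\HH_I$ with $|I|\le1$,
\item the set $\HH_{\{1,2\}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) See \eqref{eq:scott} and the line before it.

(ii) The case $I=\emptyset$ is trivial, and \eqref{eq:trinomial} with $q=1$ gives $\HH_{\{k\}}=\Z_{\ge0}$.

(iii) Treutlein \cite{Treutlein} proved that every $h^*$-polynomial $1+h_1z+h_2z^2$ satisfies $h_2=0$, or $h_1\le3h_2+3$, or $(h_1,h_2)=(7,1)$. Henk \& Tagami \cite{HT} showed that all pairs of non-negative integers satisfying one of these conditions occur.
\end{proof}

\section{Proof Techniques}\label{sec:techniques}

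The curve lemma of \cite{SZ} rests on the fact that a semi-algebraic curve can enter and leave a semi-algebraic set only finitely often. We use a version that is uniform over all translates of a line. Single points count as intervals.

\begin{lemma}[Line lemma]\label{lem:line}
Let $A\subseteq\Z^n$ oscillate in direction $u$. Then $A$ cannot be written as
\[
(S_1\cap\Lambda_1)\cup\dots\cup(S_r\cap\Lambda_r)
\]
with translated lattices $\Lambda_i$ and sets $S_i\subseteq\R^n$ that meet every line parallel to $u$ in a bounded number of intervals. In particular, $A$ is not a finite union of semi-algebraic sets of lattice points.
\end{lemma}

\begin{proof}
Assume that $A$ has such a representation, with at most $c$ intervals for each $S_i$ and each line. The integers $t$ with $tu\in\Lambda_i-\Lambda_i$ form a group $q_i\Z$, where $q_i\ge0$. For every $a\in\Z^n$, the set $\{t\in\Z:a+tu\in\Lambda_i\}$ is empty or a coset of $q_i\Z$. Hence $\{t\in\Z:a+tu\in A\}$ is a union of at most $rc$ blocks, each of which is the intersection of an interval with a coset of some $q_i\Z$.

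Apply Definition~\ref{def:osc} with $N\ge\max\{rc,q_1,\dots,q_r\}$. Two of the numbers $t_0,\dots,t_N$ lie in the same block. Between them this block cannot miss $N$ consecutive integers, which is a contradiction.

Finally, let $S$ be defined by polynomials whose degrees sum to $D$. On any line, those that do not vanish identically have at most $D$ zeros in total. So $S$ meets the line in at most $2D+1$ intervals.
\end{proof}

The lemma also covers the sets $S_i$ that are definable in an o-minimal structure, by uniform finiteness \cite[Chap.~3]{vdD}. When $u$ is the direction of the $h_2$-axis, it covers all sets
\[
S_i=\{h:\ F_i(h_1,h_3,\dots,h_d)\le h_2\le G_i(h_1,h_3,\dots,h_d)\}
\]
with \emph{arbitrary} functions $F_i,G_i$. This is the precise sense in which Theorem~\ref{thm:main} rules out bounds of Macaulay type.

We will detect oscillation in planar sections. If $\varphi\colon\Z^2\to\Z^n$ is an injective linear map and $\varphi^{-1}(A)$ oscillates in direction $(0,1)$, then $A$ oscillates in direction $\varphi(0,1)$. In the plane, sectors take over the role that strips play in \cite{SZ}.

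\begin{definition}
A real number $\sigma$ is a \emph{limit slope} of $A\subseteq\Z^2$ if there are points $(x_\nu,y_\nu)\in A$ with $x_\nu\to+\infty$ and $y_\nu/x_\nu\to\sigma$.
\end{definition}

\begin{lemma}[Sector lemma]\label{lem:sector}
Suppose that $A\subseteq\Z^2$ has the following two properties.
\begin{enumerate}[\rm(a)]
\item The set $A$ has only countably many limit slopes.
\item For every $N$ there are reals $\sigma_0<\dots<\sigma_N$, an infinite set $X$ of positive integers, and points $(x,y_i(x))\in A$ for all $x\in X$ and $0\le i\le N$, such that $y_i(x)/x\to\sigma_i$ as $x\to\infty$ in $X$.
\end{enumerate}
Then $A$ oscillates in direction $(0,1)$.
\end{lemma}

\begin{proof}
Fix $N$ and take the data from (b). By (a), for $1\le i\le N$ we can choose $\tau_i$ strictly between $\sigma_{i-1}$ and $\sigma_i$ that is not a limit slope. Then there are $\varepsilon>0$ and $x_0$ such that none of the $N$ sectors
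\[
\{(x,y):x\ge x_0,\ |y-\tau_ix|<\varepsilon x\}
\]
meets $A$. Decrease $\varepsilon$ until $\sigma_{i-1}<\tau_i-\varepsilon$ and $\tau_i+\varepsilon<\sigma_i$ for all $i$. For large $x\in X$, the vertical line at $x$ crosses the $i$-th sector between $y_{i-1}(x)$ and $y_i(x)$, in an interval of length $2\varepsilon x>N$.
\end{proof}

Property (a) will come from the fact that a simplex, unlike a general polytope, has no continuous parameters in the limit of large volume. For a finite subgroup $G\subset\T^m_0$, let $\pi_i(G)$ be the proportion of its elements that have age $i$, and put $\pi(G):=(\pi_0(G),\dots,\pi_{m-1}(G))$.

\begin{lemma}[Limit lemma]\label{lem:limit}
For each $m$, the closure of the set of all vectors $\pi(G)$ is countable.
\end{lemma}

\begin{proof}
For a closed subgroup $H\subseteq\T^m_0$ with Haar probability measure $\mu_H$, extend the notation by $\pi_i(H):=\mu_H(\{x\in H:\age(x)=i\})$. By Pontryagin duality, the closed subgroups of $(\R/\Z)^m$ correspond bijectively to the subgroups of $\Z^m$, via
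\[
H^\perp=\{a\in\Z^m:\langle a,x\rangle=0\text{ for all }x\in H\}.
\]
Subgroups of $\Z^m$ are finitely generated, so there are only countably many $H$. It therefore suffices to show that every sequence of finite subgroups $G_\nu\subset\T^m_0$ has a subsequence with $\pi(G_\nu)\to\pi(H)$ for some closed subgroup $H\subseteq\T^m_0$.

By a diagonal argument we may assume that each $a\in\Z^m$ lies in $G_\nu^\perp$ either for all large $\nu$ or for only finitely many $\nu$. The vectors of the first kind form a subgroup $M$, which contains $(1,\dots,1)$. Let $H\subseteq\T^m_0$ be the closed subgroup with $H^\perp=M$. As $M$ is finitely generated, we have $M\subseteq G_\nu^\perp$, and hence $G_\nu\subseteq H$, for all large $\nu$. So we may view the $\mu_{G_\nu}$ as measures on $H$.

The integral of the character $e^{2\pi\mathrm{i}\langle a,x\rangle}$ against $\mu_{G_\nu}$ is $1$ if $a\in G_\nu^\perp$, and $0$ otherwise. For large $\nu$ it thus equals the integral against $\mu_H$. The characters span a dense subspace of the continuous functions on $H$, so $\mu_{G_\nu}\to\mu_H$ weakly on $H$.

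It remains to deal with the discontinuities of the age. The image of $H$ under the $i$-th coordinate is a closed subgroup of the circle. If it is finite, then $x\mapsto\{x_i\}$ is locally constant on $H$. Otherwise it is the whole circle, and $x_i$ is uniformly distributed under $\mu_H$. In that case $x\mapsto\{x_i\}$ is continuous outside the closed null set $\{x\in H:x_i=0\}$.

The age is integer-valued, so it is locally constant on $H$ outside a closed null set. Each of its level sets therefore has a $\mu_H$-null boundary in $H$. Weak convergence now gives $\pi(G_\nu)\to\pi(H)$.
\end{proof}

\begin{corollary}\label{cor:countable}
Let $A\subseteq\Z_{\ge0}^2$, and fix integers $m,i$ and $a,b>0$. Suppose that for every $(x,y)\in A$ there is a subgroup of $\T^m_0$ of order $1+ax+by$ that has exactly $x$ elements of age $i$. Then $A$ has only countably many limit slopes.
\end{corollary}

\begin{proof}
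If $\sigma$ is a limit slope, then $\sigma\ge0$, and $1/(a+b\sigma)$ is a limit of numbers $\pi_i(G)$. By Lemma~\ref{lem:limit} and compactness there are only countably many such limits, and each of them determines $\sigma$.
\end{proof}

\section{Polytopes with $d+1$ boundary points}\label{sec:clean}

This section contains the proof of Theorem~\ref{thm:classes}. We work in the plane of all vectors $(x,y,\dots,y,x)$. The main task is to place infinitely many rays of $h^*$-vectors exactly in this plane. Let $d\ge3$, put $n:=d-1$, and define the integers
\[
K_j:=\tfrac12(j+1)(nj+2)\qquad\text{for }j\ge1.
\]

\begin{proposition}\label{prop:rays}
For all integers $j,L\ge1$ there is a lattice $d$-simplex with a unimodular triangulation whose $h^*$-vector is
\[
(k,\ 2k-c,\ \dots,\ 2k-c,\ k),\qquad\text{where }\ k=j(j+2)+K_jL\ \text{ and }\ c=2j+L.
\]
\end{proposition}

\begin{proof}
Put
\[
\alpha:=nj+1,\qquad \beta:=\alpha+n,\qquad p:=2j+\alpha L,\qquad p':=2(j+1)+\beta L.
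\]
From $(j+1)\alpha-j\beta=1$ we get $(j+1)p-jp'=L$ and $\alpha p'-\beta p=2$. So we may define
\[
V:=\beta p+1=\alpha p'-1.
\]

\smallskip\noindent
\textbf{Step 1: A quadrilateral.}
In $\R^2$ consider the points
\[
v=(0,-1),\quad w=(0,0),\quad w'=(jp',\,j),\quad v'=((j+1)p,\,j),\quad m=(V/n,\ \alpha/n),
\]
and the primitive integral affine functions
\[
f_0=x,\qquad f_1=x-p'y,\qquad f_2=j-y,\qquad f_3=p(y+1)-x.
\]
Their values are as follows.
\[
\begin{array}{c|ccccc}
 & v & w & w' & v' & m\\\hline
f_0 & 0 & 0 & jp' & (j+1)p & V/n\\
f_1 & p' & 0 & 0 & L & -1/n\\
f_2 & j+1 & j & 0 & 0 & -1/n\\
f_3 & 0 & p & L & 0 & -1/n
\end{array}
\]
Hence $Q:=\conv\{v,w,w',v'\}$ is a quadrilateral with edge inequalities $f_i\ge0$. The point $m$ lies beneath the edge $vw$, and beyond each of the other three edges at lattice distance $1/n$. In particular, $\conv(Q\cup\{m\})$ is the triangle $R:=\conv\{v,w,m\}$.

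The edges $vw$, $ww'$, $w'v'$, $v'v$ have lattice lengths $1$, $j$, $L$, $j+1$. So $Q$ has $c+2$ lattice points on its boundary. To count all its lattice points, note that the row $y=-1$ contains only $v$, while for $0\le y\le j$ the row runs from $x=p'y$ to $x=p(y+1)$. Since $p'-p=2+nL$, the total is
\[
1+\sum_{y=0}^j\big(p+1-y(2+nL)\big)=1+(j+1)^2+K_jL=k+2.
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:hQ}
h^*_Q(z)=1+(k-1)z+(k-c)z^2.
\end{equation}

Choose a unimodular triangulation $T$ of $Q$. Let $C$ be the path in $T$ that runs from $w$ to $v$ along the three edges visible from $m$. It has $c+1$ edges. Together with the cone $m*C$, the complex $T$ triangulates $R$.

\smallskip\noindent
\textbf{Step 2: The simplex.}
Identify $\R^2$ with $\R^2\times\{0\}\subset\R^2\times\R^{n-1}=\R^d$. Let $U=\{u_0,\dots,u_{n-1}\}$, where
\[
u_0:=(V,\alpha;\,-e_1-\dots-e_{n-1}),\qquad u_i:=(0,0;\,e_i)\quad\text{for }1\le i\le n-1.
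\]
The barycenter of $U$ is $m$. Up to scaling, the only linear relation among the projections of the $u_i$ to $\R^{n-1}$ is that their sum vanishes. Consequently, for $F\subset\R^2$, the points of $F$ and $U$ are affinely independent whenever the points of $F$ and $m$ are. In particular,
\[
\Delta:=\conv(\{v,w\}\cup U)
\]
is a lattice $d$-simplex.

\smallskip\noindent
\textbf{Step 3: The triangulation.}
We identify simplices with their vertex sets and include the empty face in each complex. The stellar subdivision of $\Delta$ at $m$ is the join of $R$ with the boundary of $\conv U$. Refining $R$ as in Step~1, we obtain a triangulation of $\Delta$ with the faces
\[
F\cup W\quad(F\in T,\ W\subsetneq U)\qquad\text{and}\qquad F\cup\{m\}\cup W\quad(F\in C,\ W\subsetneq U).
\]
For fixed $F\in C$, the relative interiors of the faces of the second kind partition the relative interior of the simplex $\conv(F\cup U)$. We merge them. The simplices
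\begin{equation}\label{eq:faces}
F\cup W\quad(F\in T,\ W\subsetneq U)\qquad\text{and}\qquad F\cup U\quad(F\in C)
\end{equation}
form a family that is closed under taking faces, and their relative interiors partition $\Delta$. So they form a triangulation of $\Delta$, all of whose vertices are lattice points.

This triangulation is unimodular. Any $n-1$ of the $u_i$ project to a basis of $\Z^{n-1}$. Hence for every triangle $\tau\subset\R^2$, the normalized volume of $\conv(\tau\cup(U\setminus\{u_i\}))$ equals the normalized area of $\tau$. This settles the maximal simplices of the first kind. For an edge $e$ of $C$, the simplex $\conv(e\cup U)$ is divided by $m$ into $n$ such pieces, with $\tau=\conv(e\cup\{m\})$. By Step~1 this triangle has normalized area $1/n$, so the total volume is $1$.

\smallskip\noindent
\textbf{Step 4: The $h^*$-vector.}
The Ehrhart series of a unimodularly triangulated polytope is the sum of $(z/(1-z))^{|F|}$ over all faces $F$ of the triangulation. For the complexes $T$, $\{W:W\subsetneq U\}$ and $C$, these sums are
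\[
\frac{h^*_Q(z)}{(1-z)^3},\qquad \frac{1-z^n}{(1-z)^n},\qquad \frac{1+cz}{(1-z)^2}.
\]
Summing over \eqref{eq:faces} and multiplying by $(1-z)^{n+2}$ gives
\[
h^*_\Delta(z)=h^*_Q(z)\,(1+z+\dots+z^{n-1})+z^n(1+cz).
\]
By \eqref{eq:hQ}, this equals $1+kz+(2k-c)(z^2+\dots+z^n)+kz^{n+1}$.
\end{proof}

For $d=3$ and $j=L=1$, the construction yields the tetrahedron with vertices $(0,0,0)$, $(0,-1,0)$, $(0,0,1)$ and $(26,3,-1)$. It has volume $26$ and $h^*$-vector $(7,11,7)$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
We verify the hypotheses of Lemma~\ref{lem:sector} for
\[
A:=\{(x,y)\in\Z^2:(x,y,\dots,y,x)\in\HH(\PP)\}.
\]

(a) By \eqref{eq:basic}, a lattice $d$-polytope with $h_1=h_d$ has exactly $d+1$ lattice points on its boundary, so it is a simplex. For $(x,y)\in A$, the group of such a simplex lies in $\T^{d+1}_0$. By \eqref{eq:group} it has order $1+2x+(d-2)y$, and $x$ of its elements have age $1$. Since $d-2>0$, Corollary~\ref{cor:countable} applies.

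(b) The simplices of Proposition~\ref{prop:rays} have $k\ge1$ interior lattice points, so they belong to $\PP$. Thus for every $x>j(j+2)$ with $x\equiv j(j+2)\pmod{K_j}$, the set $A$ contains the point $(x,y)$ with
\[
y=\Big(2-\frac1{K_j}\Big)x+\frac{j(j+2)}{K_j}-2j.
\]
Define $j_0:=2$ and $j_{i+1}:=2K_{j_0}\cdots K_{j_i}$. This sequence is strictly increasing, and so are the slopes $\sigma_i:=2-1/K_{j_i}$. For even $j$ we have $K_j=(j+1)(n\frac j2+1)\equiv1\pmod{j/2}$. Hence the moduli $K_{j_i}$ are pairwise coprime. By the Chinese remainder theorem, infinitely many positive integers $x$ satisfy the congruences for $j_0,\dots,j_N$ simultaneously. We take the sufficiently large ones as $X$.

So $A$ oscillates in direction $(0,1)$, and $\HH(\PP)$ oscillates in direction $(0,1,\dots,1,0)$.
\end{proof}

\section{Empty simplices and prescribed supports}\label{sec:empty}

For the remaining statements we use sections with $h_1=0$. By \eqref{eq:basic}, a lattice $d$-polytope with $h_1=0$ contains only $d+1$ lattice points, so it is an empty simplex. The following examples belong to the width-one family in \cite{IVS}.

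\begin{lemma}\label{lem:empty}
Let $j\ge1$, and let $L$ be a positive multiple of $2j+1$. Then some lattice $4$-simplex has the $h^*$-polynomial
\[
1+\big((j+1)L-1\big)z^2+jL\,z^3 .
\]
\end{lemma}

\begin{proof}
Put $V:=(2j+1)L$, and let $G\subset\T^5_0$ be generated by $g:=\frac1V(1,-1,1,L,-L-1)$. This group has order $V$. Let $0<t<V$. The first two coordinates of $tg$ contribute $1$ to its age, and the last three contribute $1$ or $2$.

Every prime factor of $V$ divides $L$, so $L+1$ is coprime to $V$. Hence only the fourth coordinate of $tg$ can vanish. It does so for the $L-1$ values of $t$ that are divisible by $2j+1$, and these elements have age $2$. The other $2jL$ nonzero elements satisfy $\age(x)+\age(-x)=5$ by \eqref{eq:neg}. So half of them have age $2$ and half have age $3$. Now apply \eqref{eq:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $d\le2$ are in Theorem~\ref{thm:positive}. For $d\ge3$ it suffices, by Lemma~\ref{lem:line}, to prove oscillation. For $d=3$ this is Theorem~\ref{thm:classes}, applied to the class of all lattice $3$-polytopes. For $d\ge4$, consider
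\[
A:=\{(x,y)\in\Z^2:(0,y,x,0,\dots,0)\in\HH^d\}.
\]
Each point of $A$ comes from a simplex whose group lies in $\T_0^{d+1}$, has order $1+x+y$, and has $x$ elements of age $3$. So Corollary~\ref{cor:countable} yields property (a) of Lemma~\ref{lem:sector}.

By Lemma~\ref{lem:empty} and lattice pyramids, $A$ contains $\big(x,\frac{j+1}{j}x-1\big)$ whenever $x$ is a positive multiple of $j(2j+1)$. Let $X$ consist of the positive common multiples of these numbers for $j=1,\dots,N+1$. This gives property (b), and Lemma~\ref{lem:sector} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
The positive cases are in Theorem~\ref{thm:positive}. In every other case, $I$ contains two numbers $k<\ell$ with $(k,\ell)\ne(1,2)$. The set
\[
A:=\{(x,y)\in\Z^2:1+xz^k+yz^\ell\text{ is the $h^*$-polynomial of a lattice polytope}\}
\]
is the section of $\HH_I$ by a coordinate plane. By \eqref{eq:trinomial}, it contains $(x,(q-1)(x+1))$ for all $x\ge0$ and $q\ge1$. This gives property (b) of Lemma~\ref{lem:sector}. We check property (a) in two cases.

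\smallskip\noindent
\textbf{Case 1: $k\ge2$.}
Each $(x,y)\in A$ comes from a simplex, whose group $G$ has only elements of age at most $\ell$. Its dimension is not fixed, but we can bound the number of relevant coordinates, as in Nill \cite{Nill}. By \eqref{eq:neg}, each element of $G$ has at most $2\ell$ nonzero coordinates. A coordinate that does not vanish identically on $G$ is nonzero on at least half of $G$. By double counting, there are at most $4\ell$ such coordinates.

Deleting or adding zero coordinates does not change any age, so we may assume $G\subset\T^{4\ell}_0$. This group has order $1+x+y$ and has $x$ elements of age $k$. Thus Corollary~\ref{cor:countable} applies.

\smallskip\noindent
\textbf{Case 2: $k=1$ and $\ell\ge3$.}
Let $h^*_P(z)=1+xz+yz^\ell$, and let $\widetilde P$ be the polytope $P$ with respect to the affine lattice generated by its lattice points. We use two results of Hofscheier, Katth\"an and Nill \cite{HKN}: the coefficients of $h^*_{\widetilde P}$ are at most those of $h^*_P$, and all of them up to the degree of $h^*_{\widetilde P}$ are positive.

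The first result shows that $h^*_{\widetilde P}$ has no quadratic term, and the second then shows that its degree is at most $1$. Since $P$ and $\widetilde P$ have the same lattice points, $h^*_{\widetilde P}(z)=1+xz$. The volume $1+x+y$ of $P$ is the volume $1+x$ of $\widetilde P$ times the index of the sublattice. Hence $x+1$ divides $y$, and every limit slope of $A$ is an integer.

\smallskip
In both cases $A$ oscillates in direction $(0,1)$ by Lemma~\ref{lem:sector}. So $\HH_I$ oscillates in the direction of the $h_\ell$-axis, and by Lemma~\ref{lem:line} it is not a semi-algebraic set of lattice points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bajo} E.~Bajo, B.~Braun, G.~Codenotti, J.~Hofscheier, and A.~R.~Vindas-Mel\'endez, \emph{Local $h^*$-polynomials for one-row Hermite normal form simplices}, arXiv:2309.01186.

\bibitem{Balletti} G.~Balletti, \emph{Enumeration of lattice polytopes by their volume}, Discrete Comput. Geom. 65 (2021), 1087--1122; arXiv:1811.03357.

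\bibitem{BH} V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb C)$ and coding theory}, arXiv:1309.5312.

\bibitem{BR} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, 2nd ed., Springer, 2015.

\bibitem{Borisov} A.~Borisov, \emph{On classification of toric singularities}, J. Math. Sci. (New York) 94 (1999), 1111--1113.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Duong} H.~Duong, \emph{Minimal volume $k$-point lattice $d$-simplices}, arXiv:0804.2910.

\bibitem{HT} M.~Henk and M.~Tagami, \emph{Lower bounds on the coefficients of Ehrhart polynomials}, European J. Combin. 30 (2009), 70--83.

\bibitem{Hibi} T.~Hibi, \emph{A lower bound theorem for Ehrhart polynomials of convex polytopes}, Adv. Math. 105 (1994), 162--165.

\bibitem{HKN} J.~Hofscheier, L.~Katth\"an, and B.~Nill, \emph{Ehrhart theory of spanning lattice polytopes}, Int. Math. Res. Not. (2018), no.~19, 5947--5973.

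\bibitem{HNO} J.~Hofscheier, B.~Nill, and D.~\"Oberg, \emph{On Ehrhart polynomials of lattice triangles}, Electron. J. Combin. 25 (2018), \#P1.3.

\bibitem{IVS} \'O.~Iglesias-Vali\~no and F.~Santos, \emph{The complete classification of empty lattice $4$-simplices}, Rev. Mat. Iberoam. 37 (2021), 2399--2432; arXiv:1908.08933.

\bibitem{Lawrence} J.~Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied Geometry and Discrete Mathematics, DIMACS Series 4, Amer. Math. Soc., 1991, 433--441.

\bibitem{Nill} B.~Nill, \emph{Lattice polytopes having $h^*$-polynomials with given degree and linear coefficient}, European J. Combin. 29 (2008), 1596--1602.

\bibitem{Reznick} B.~Reznick, \emph{Clean lattice tetrahedra}, arXiv:math/0606227.

\bibitem{Scott} P.~R.~Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. 15 (1976), 395--399.

\bibitem{SZ} H.~Sj\"oberg and G.~M.~Ziegler, \emph{Semi-algebraic sets of $f$-vectors}, arXiv:1711.01864.

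\bibitem{Stanley} R.~P.~Stanley, \emph{On the Hilbert function of a graded Cohen--Macaulay domain}, J. Pure Appl. Algebra 73 (1991), 307--314.

\bibitem{Stapledon} A.~Stapledon, \emph{Inequalities and Ehrhart $\delta$-vectors}, Trans. Amer. Math. Soc. 361 (2009), 5615--5626.

\bibitem{Treutlein} J.~Treutlein, \emph{Lattice polytopes of degree $2$}, J. Combin. Theory Ser. A 117 (2010), 354--360.

\bibitem{Tsuchiya} A.~Tsuchiya, \emph{Scott-type inequalities for trinomial $h^*$-polynomials}, arXiv:2610.35287.

\end{thebibliography}

\end{document}
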